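\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\qk}{quasi-K\"ahler}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\title{Solvable quotients of fundamental groups and products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The aim of this paper is to describe the solvable quotients of the fundamental group $\pi$ of a space $X$ which is either a normal complex algebraic variety or a Zariski open subset of a compact K\"ahler manifold. There are two evident sources of such quotients. One is the lower central series. The other is a map from $X$, or from a finite cover of it, onto a hyperbolic curve. We will show that, once enough maps to curves have been taken, what remains on their common general fibre is nilpotent.

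Arapura and Nori \cite{AN} proved that if the quotient $\pi/D^n\pi$ by a term of the derived series has finite rank, then it is virtually nilpotent modulo a torsion subgroup. In the K\"ahler case they also assumed that $D\pi$ is finitely generated. For compact K\"ahler manifolds, Campana \cite{C1} and Brudnyi \cite{Br} went on to study quotients which are linear or of finite rank, and the relation of solvable quotients to the Albanese map is treated in \cite{C2, CCE}. Delzant \cite{De2} dispensed with all finiteness conditions: if some solvable quotient is not virtually nilpotent, then a finite cover maps onto a hyperbolic curve. The analogous statement for smooth quasiprojective varieties is in Rogov \cite{R}. Liu \cite{L}, who questions a step in that paper, has proved the underlying Lefschetz theorem by other means. These alternatives stop when one curve has been found, and give no information about the part of the quotient carried by the fibres. Nor can they simply be iterated, because a map from a fibre to a curve need not extend to any finite cover of $X$.

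Our main result, theorem \ref{thm:main}, is the following. {\em Let $G$ be any solvable quotient of $\pi$, or more generally any elementary amenable quotient. Then there is a subgroup $G'\subseteq G$ of finite index, and a dominant map from the corresponding cover $X'$ to a product of $r\ge 0$ hyperbolic orbifold curves, such that the fundamental group of a component of the general fibre maps into a term of the upper central series of $G'$. A subvariety through a general point of $X'$ is contracted by this map if and only if the fundamental group of its normalization has virtually nilpotent image in $G$.} This applies to $\pi/D^n\pi$ with no hypothesis on its rank, and $X$ may be singular, noncompact and nonalgebraic all at once. The alternatives of Delzant and Rogov amount to the distinction between $r=0$ and $r>0$. Both main theorems of \cite{AN} follow, with a weaker hypothesis and a stronger conclusion (corollary \ref{cor:betti}).

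Sections 1 and 2 contain the group theory. An elementary amenable group which is not virtually nilpotent is detected, on a subgroup of finite index, either by a representation in the affine group of the line or by an exceptional character, that is, a character outside the Bieri--Neumann--Strebel invariant. Sections 3 and 4 show that each of these gives a map to a curve. Up to this point the plan is Delzant's, and the geometric idea, a search for compact leaves, is Simpson's \cite{Si}. The central step is in section 5, where we prove that if the image of a fibre has an exceptional character, then a subgroup of finite index in $G$ has one which is nonzero on that image. The height at which the superlevel sets of a harmonic function on the fibre merge turns out to be a subharmonic function on the base. Amenability lets us replace it by a harmonic function, whose periods tell us how to extend the character. The main theorem is deduced in section 6.

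One might hope to replace the general fibre by every fibre, or by the kernel of the map to the product of the orbifold groups. In the appendix we construct a smooth projective surface for which both statements fail. One might also hope to allow all amenable groups $G$. Here we obtain only that the elementary amenable quotients of the image of the general fibre are virtually nilpotent (theorem \ref{thm:amenable}). We do not know whether this image is itself virtually nilpotent.

\section{Preliminaries on exceptional characters}

We write $D^k\Gamma$ for the derived series of a group $\Gamma$, and $\Gamma=C^1\Gamma\supseteq C^2\Gamma\supseteq\cdots$ for its lower central series. In this section $\Gamma$ is finitely generated and $\chi:\Gamma\to\R$ is a nonzero homomorphism.

A {\em model} for $(\Gamma,\chi)$ is a connected Galois covering $Y$, with group $\Gamma$, of a finite graph or a compact manifold with boundary, together with a continuous height function $h:Y\to\R$ satisfying $h(\gamma y)=h(y)+\chi(\gamma)$. Put $Y_a=\{h>a\}$. We call $\chi$ {\em exceptional} if there is no constant $C\ge0$ such that every $Y_a$ lies in a single component of $Y_{a-C}$. This is independent of the model. The set $E(\Gamma)$ of exceptional characters is the cone over the complement of the invariant of Bieri, Neumann and Strebel. The following facts can be found in \cite{BNS, St}.

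\begin{thm}\label{thm:bns}
(a) $E(\Gamma)\cup\{0\}$ is a closed cone, stable under automorphisms of $\Gamma$.

(b) A subgroup containing $D\Gamma$ is finitely generated if and only if no exceptional character vanishes on it.

(c) Exceptional characters remain exceptional on subgroups of finite index, and after pullback along an epimorphism of finitely generated groups. An exceptional character which vanishes on a finitely generated normal subgroup is exceptional on the quotient.

(d) Exceptional characters vanish on the centre.
\end{thm}

\begin{defn}
A cut of a model $Y$ is a class of locally constant functions $\phi:Y_a\to\{0,1\}$ taking both values at arbitrarily large heights, two such functions being identified if they agree above some height. The depth $c(e)$ of a cut $e$ is the infimum of those $a$ for which $e$ has a representative on $Y_a$.
\end{defn}

\begin{lemma}\label{lemma:cuts}
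(a) $\chi$ is exceptional if and only if $Y$ has a cut.

(b) The depth of a cut is finite.

(c) Let $(Y,h)$ and $(Y',h')$ be models, let $\alpha$ be an automorphism of $\Gamma$ fixing $\chi$, and let $\tau:Y\to Y'$ be a continuous map with $\tau(\gamma y)=\alpha(\gamma)\tau(y)$. Then $\tau$ pulls cuts back to cuts, the map $\tau^*$ depends only on $\alpha$, and
$$c(\tau^*e)\le c(e)+\sup|h'\circ\tau-h|<\infty .$$
\end{lemma}

\begin{proof}
Choose $t$ with $\chi(t)>0$, and a compact connected set $K\subset Y$ which meets $tK$ and whose translates cover $Y$. The translates of $K\cup tK\cup t^2K\cup\cdots$ show that, for some constant $C_0$, each point $y$ lies in a connected set on which $h$ is unbounded and greater than $h(y)-C_0$.

If $\chi$ is exceptional, some $Y_a$ meets two components of $Y_{a-C_0}$. Then $h$ is unbounded on both, and the characteristic function of one of them is a cut. The converse is immediate from the definitions.

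For (b), let $\phi$ represent $e$ on $Y_a$, and choose a path joining two points of $Y_{a+C_0}$ at which $\phi$ differs. A representative on $Y_b$, with $b\le a$, agrees with $\phi$ on $Y_{a+C_0}$. So $Y_b$ cannot contain the path, and this bounds $b$ from below.

In (c), the function $h'\circ\tau-h$ is invariant, hence bounded. There is a compact connected set $K'\subset Y'$ whose translates cover $Y'$ and all meet the image of $\tau$. It follows that $\tau^*e$ takes both values at large heights, and the inequality is clear. If $\tau_1$ is a second such map, we may enlarge $K'$ so that $\tau(y)$ and $\tau_1(y)$ always lie in a common translate of $K'$. Hence $\tau^*=\tau_1^*$.
\end{proof}

Theorem \ref{thm:bns}(b) was used in \cite{CEP} to descend the lower central series of Torelli groups. Cuts allow us to do this for any group.

\begin{prop}\label{prop:lcs}
If $\Gamma$ and $D\Gamma$ are finitely generated, then so is every normal subgroup of $\Gamma$ with nilpotent quotient.
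\end{prop}

\begin{proof}
It suffices to show that if $k\ge2$ and $K=C^k\Gamma$ is finitely generated, then so is $C^{k+1}\Gamma$. Otherwise some $\chi\in E(K)$ vanishes on $C^{k+1}\Gamma$. This character is invariant under $\Gamma$. Take a Cayley graph of $K$ as model. Conjugation by $g\in\Gamma$ extends to an equivariant map of the graph, sending edges to paths. By lemma \ref{lemma:cuts}(c), this gives an action of $\Gamma$ on the set of cuts, and
$$|c(g^*e)-c(e)|\le C|g|$$
for a constant $C$, where $|g|$ is word length in $\Gamma$. When $g\in K$ we can use left translation by $g$ as the equivariant map, so $c(g^*e)=c(e)-\chi(g)$. Thus $|\chi(g)|\le C|g|$ on $K$. Now choose $x\in\Gamma$ and $y\in C^{k-1}\Gamma$ with $\chi([x,y])\neq0$. Then $\chi([x^n,y^n])=n^2\chi([x,y])$, while $[x^n,y^n]$ has length $O(n)$. This is a contradiction.
\end{proof}

\section{Elementary amenable groups}

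The elementary amenable groups are those obtained from finite and abelian groups by extensions and directed unions. We use their description in \cite[section 3]{KLM}. Let $\XX_0$ consist of the trivial group. A group is in $\XX_{\beta+1}$ if it has a normal subgroup, with finitely generated virtually abelian quotient, all of whose finitely generated subgroups are in $\XX_\beta$. At limit ordinals take unions. A group is elementary amenable if and only if it lies in some $\XX_\alpha$.

\begin{lemma}\label{lemma:detect}
Let $N$ be a finitely generated group having an elementary amenable quotient which is not virtually nilpotent. Then either

(a) some subgroup of finite index in $N$ has an exceptional character, or

(b) there is a characteristic subgroup $K$ such that $N/K$ is virtually polycyclic but not virtually nilpotent.
\end{lemma}

\begin{proof}
Suppose that both fail, and let $p$ be the map onto the given quotient. Consider the characteristic subgroups $K$ with $N/K$ virtually nilpotent. They are finitely generated, by theorem \ref{thm:bns}(b) and proposition \ref{prop:lcs} applied to a subgroup of finite index in $N$. Choose one for which $p(K)\in\XX_\alpha$ with $\alpha$ least. Since $p(K)\ne1$, we have $\alpha=\beta+1$. Let $A\subseteq p(K)$ be a normal subgroup as in the definition of $\XX_{\beta+1}$, and let $K_1\subseteq K$ be a characteristic subgroup of finite index with abelian image in $p(K)/A$. Then $N/DK_1$ is virtually polycyclic, hence virtually nilpotent. So $DK_1$ is one of the subgroups under consideration. Its image is a finitely generated subgroup of $A$, and therefore lies in $\XX_\beta$. This contradicts the choice of $\alpha$.
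\end{proof}

Let $\Aff(\C)=\C\rtimes\C^*$. A Zariski dense subgroup of this group is not virtually nilpotent.

\begin{lemma}\label{lemma:poly}
Let $N$ be a normal subgroup of an amenable group $G$, and suppose that $N$ satisfies condition (b) above. Then a subgroup $G'\subseteq G$ of finite index has a Zariski dense representation in $\Aff(\C)$ which is nontrivial on $N\cap G'$.
\end{lemma}

\begin{proof}
Let $P\subseteq N/K$ be a torsion free polycyclic characteristic subgroup of finite index. By \cite[sections 1, 2]{AN}, $P$ embeds in an algebraic group $H(P)$ to which its automorphisms extend, and the automorphisms of $H(P)$ form an affine algebraic group. Conjugation therefore gives a linear representation of $G$ in which the image of $N$ contains the quotient of $P$ by its centre. This image is not virtually nilpotent.

Let $H$ and $H_N$ be the identity components of the complex Zariski closures of the images of $G$ and $N$, and let $G'$ be the preimage of $H$. By the Tits alternative, $H$ is solvable. Let $U$ be its unipotent radical. As $H_N$ is not nilpotent, it contains a torus $T_N$ which acts nontrivially on $U$, and hence on $U/DU$. Write $H=U\rtimes T$ with $T$ a torus containing $T_N$, and choose a one dimensional $T$-equivariant quotient of $U/DU$ on which $T_N$ acts nontrivially. This defines a surjection $H\to\Aff(\C)$ which is nontrivial on $H_N$.
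\end{proof}

\begin{lemma}\label{lemma:nilp}
If $N$ is a finitely generated virtually nilpotent normal subgroup of a group $G$, then $N\cap G'$ is nilpotent for some $G'\subseteq G$ of finite index.
\end{lemma}

\begin{proof}
Let $N_1\subseteq N$ be a torsion free nilpotent characteristic subgroup of finite index. The factors $L_i$ of its upper central series are free abelian. Let $G'$ be the kernel of the action of $G$ on $N/N_1$ and on all the $L_i/3L_i$. The action of $N\cap G'$ on $L_i$ has finite image and is trivial modulo $3$, so it is trivial. Thus $N_1$ lies in a term of the upper central series of $N\cap G'$, and the quotient by $N_1$ is abelian.
\end{proof}

\section{Fundamental groups of fibres}

By a {\em normal {\qk} space} we mean a connected normal complex space $X$, given as a Zariski open subset of a compact complex space bimeromorphic to a compact K\"ahler manifold. Meromorphic maps, subvarieties and Zariski open sets refer to this compactification. Normal algebraic varieties are examples, by the theorems of Nagata and Chow. The class is stable under connected finite \'etale covers, by the extension theorem of Grauert and Remmert and \cite[appendix]{AN}. If $B$ is any connected normal space, the complement of a proper analytic subset is connected, and its fundamental group maps onto $\pi_1(B)$. We use this freely.

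From now on $X$ is a normal {\qk} space and $\pi=\pi_1(X)$. Let $f$ be a meromorphic map from $X$ to a projective variety. By resolution of singularities, Stein factorization and generic smoothness, there is a smooth dense Zariski open set $U\subseteq X$ on which $f$ is the composite of a map $U\to S$ and a map with finite fibres, with the following properties. The variety $S$ is smooth and affine. The map extends to a holomorphic map $\bar U\to\bar S$ with connected fibres, where $\bar U$ is a compact K\"ahler manifold and $\Delta=\bar U-U$ is a divisor with simple normal crossings. Over $S$, this extension is submersive on $\bar U$ and on all strata of $\Delta$. We call $U\to S$ a {\em good form} of $f$. It is a fibre bundle with connected fibre $F=\bar F-\Delta$.

The image $\pi_f$ of $\pi_1(F)$ is a finitely generated normal subgroup of $\pi$, independent of the choices. On a finite \'etale cover with group $\pi'$, the corresponding subgroup is $\pi_f\cap\pi'$. A {\em pencil} is a dominant meromorphic map to a smooth compact curve with irreducible general fibre.

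\begin{lemma}\label{lemma:monodromy}
Let $\rho:\pi\to G$ be an epimorphism onto an amenable group, and put $N=\rho(\pi_f)$ and $V=H^1(N,\Q)$. There is a $G$-stable subspace $W\subseteq V$ such that $G$ acts on $W$ and on $V/W$ through finite groups.
\end{lemma}

\begin{proof}
The space $V$ is a subrepresentation of the monodromy representation on $H^1(F,\Q)$. Put $W=V\cap H^1(\bar F,\Q)$. Taking residues embeds $V/W$ in a permutation representation. The local system with fibre $H^1(\bar F,\C)$ is a variation of Hodge structure, polarized by the K\"ahler class. By Deligne \cite[1.11--1.13]{D2}, it is semisimple, and its irreducible summands underlie polarized complex variations. In particular, summands of rank one are unitary. The same holds on finite covers of $S$. The monodromy group of $W$ is virtually solvable by the Tits alternative. So on some finite cover $W\otimes\C$ is a sum of unitary characters. Since the monodromy also preserves a lattice, it is finite.
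\end{proof}

The next lemma is well known for smooth spaces. We need it when $X$ is only normal.

\begin{lemma}\label{lemma:orb}
Let $f$ be a pencil for which $\Lambda=\pi/\pi_f$ is infinite. Then $f$ is holomorphic on $X$, and $\Lambda$ is the fundamental group of an orbifold structure on the curve $C=f(X)$. If $\Lambda$ is not virtually abelian, this orbifold is hyperbolic, so that $\Lambda$ is a lattice in $PSL_2(\R)$.

If $Y$ is the normalization of an irreducible subvariety of $X$, then the image of $\pi_1(Y)$ in $\Lambda$ is finite when $f$ is constant on $Y$, and has finite index otherwise.
\end{lemma}

\begin{proof}
Take a good form $U\to S$, with $S$ an open subset of the target curve. For each $x\in X$ choose a small contractible neighbourhood $B_x$. By normality, a covering of $U$ which is trivial over all the $B_x\cap U$ extends to $X$. Thus $\Lambda$ is the quotient of $\pi_1(S)$ by the normal subgroup generated by the images of the groups $\pi_1(B_x\cap U)$.

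Recall that a dominant map from a normal {\qk} space to $S$ has an image of finite index on fundamental groups. Let $\sigma:X^+\to X$ be a resolution, isomorphic over $U$, on which $f$ is holomorphic. If $f$ is not holomorphic at $x$, some component of $\sigma^{-1}(x)$ dominates the curve. Then the fundamental group of the manifold $\sigma^{-1}(B_x)\cap f^{-1}(S)$ has an image of finite index in $\pi_1(S)$. So does $\pi_1(B_x\cap U)$, and $\Lambda$ is finite, contrary to hypothesis.

We may therefore assume that $B_x$ maps into a small disc around $f(x)$. The image of $\pi_1(B_x\cap U)$ is trivial if $f(x)\in S$. Otherwise it is generated by a positive power of the loop around $f(x)$. Hence $\Lambda$ is obtained from $\pi_1(S)$ by killing a positive power of the loop around each point of $C-S$. This is an orbifold group, and the orbifold groups of curves which are not hyperbolic are virtually abelian.

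If $f$ is constant on $Y$, loops in $Y$ can be moved into the part of $U$ lying over a small disc, so their image in $\Lambda$ is finite. Otherwise we apply the fact recalled above to the part of $Y$ lying over $S$.
\end{proof}

\section{Logarithmic forms and pencils}

Let $\bar F$ be a connected compact K\"ahler manifold, $\Delta$ a divisor with simple normal crossings, and $F=\bar F-\Delta$. Every class in $H^1(F,\C)$ is represented by $\alpha+\bar\beta$, where $\alpha$ is a logarithmic $1$-form and $\beta$ is a holomorphic $1$-form on $\bar F$; such forms are closed \cite{D1}. If the class is real, then the residues of $\alpha$ are purely imaginary, and the class is also represented by $\re(\alpha+\beta)$. So a nonzero class $\chi\in H^1(F,\R)$ is represented by $\re\omega$, where $\omega$ is a logarithmic form with purely imaginary residues.

Fix such a form, and a connected Galois covering $\tilde F\to F$ on which $\re\omega=dh$. Locally $h$ is the sum of a pluriharmonic function on $\bar F$ and a linear combination of the arguments of the equations of $\Delta$. The real oriented blowup of $\bar F$ along $\Delta$, obtained by passing to polar coordinates in these equations, is a compact manifold with corners whose interior is $F$. The function $h$ extends continuously to its covering, which is thus a model. Removing the boundary does not affect the components of an open set, so we may work with $\tilde F_a=\{x\in\tilde F\mid h(x)>a\}$.

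Let $Z\subset\bar F$ be the zero set of $\omega$ as a section of $\Omega^1(\log\Delta)$. It does not meet the poles of $\omega$, and local primitives of $\omega$ are locally constant on it. A {\em lift} of a connected open set $T\subseteq\bar F$ is a component $\tilde T$ of the preimage of $T-\Delta$ in $\tilde F$. We call $T$ {\em plain} if each $\tilde T\cap\tilde F_a$ is connected or empty.

A point on a pole has arbitrarily small plain neighbourhoods, on whose lifts $h$ is unbounded. Indeed, after multiplying one coordinate by a unit, we have $\omega=\sum r_j\,dz_j/z_j$ on a polydisc $T$. In logarithmic coordinates the universal cover of $T-\Delta$ is convex and $h$ is affine.

\begin{defn}
A tube of radius $\delta$ is a connected open set $T\subseteq\bar F$ with a primitive $g:T\to\{|z|<\delta\}$ of $\omega$, such that the core $T^0=g^{-1}(0)$ is nonempty and contains $Z\cap T$, and $T-(\Delta\cup T^0)$ is a fibre bundle over the punctured disc. On a lift $\tilde T$ we have $h=h_0+\re g$ for a constant $h_0$. The components of $\tilde T\cap\tilde F_{h_0}$ are the sheets of $\tilde T$.
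\end{defn}

By the stratified form of Milnor's fibration theorem \cite{Le}, every point which is not on a pole lies in the cores of arbitrarily small tubes. The part of a tube where $|g|<\delta'$, for $0<\delta'<\delta$, is again a tube.

\begin{lemma}\label{lemma:tube}
Let $\tilde T$ be a lift of a tube of radius $\delta$.

(a) If $a<h_0$, then $\tilde T\cap\tilde F_a$ is connected. If $h_0\le a<h_0+\delta$, then each sheet meets $\tilde F_a$ in a nonempty connected set.

(b) If $T'\subseteq T$ is a tube with the same primitive, and $\tilde T'\subseteq\tilde T$ is a lift of it, then every sheet of $\tilde T$ contains a sheet of $\tilde T'$.

(c) If $T^0\not\subseteq Z$, there is only one sheet. Thus every point outside $Z$ has a plain neighbourhood.
\end{lemma}

\begin{proof}
The complement of $\{g=0\}$ in $\tilde T$ is connected and dense, and is a fibre bundle over the punctured disc. The sheets correspond to the components of a fibre, and the monodromy permutes them transitively. This gives (a). The map from the sheets of $\tilde T'$ to those of $\tilde T$ commutes with monodromy, which gives (b). At a point of $T^0-Z$, the function $g$ and the local equations of $\Delta$ are part of a coordinate system. A polydisc in these coordinates is a tube whose lifts have one sheet, so (c) follows from (b).
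\end{proof}

\begin{lemma}\label{lemma:push}
(a) The function $h$ is unbounded on each component of each $\tilde F_a$.

(b) For every cover $\mathcal T$ of $\bar F$ by connected open sets, there is an $\epsilon>0$ with the following property. For any $a$, if a locally constant function $\phi$ on $\tilde F_a$ is constant on $\tilde T\cap\tilde F_a$ for every lift $\tilde T$ of every member of $\mathcal T$, then it extends to a locally constant function on $\tilde F_{a-\epsilon}$.
\end{lemma}

\begin{proof}
Cover $\bar F$ by finitely many sets $B_i$, each of which is a tube or one of the polydiscs at the poles. Take them so small that any two which meet lie in a common member of $\mathcal T$. Choose compact sets $K_i\subset B_i$ whose interiors cover $\bar F$. There is an $\epsilon>0$ such that, if a point $x$ of a lift $\tilde B_i$ lies over $K_i$ and $a<h(x)$, then the component of $x$ in $\tilde B_i\cap\tilde F_a$ reaches above $h(x)+\epsilon$. For a tube this follows from lemma \ref{lemma:tube}(a), because $\max_{K_i}\re g$ is less than the radius. At the poles it is clear. This proves (a).

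For (b), let $h(x)>a-\epsilon$, choose $i$ so that $x$ lies over $K_i$, and let $\tilde B_i$ be the lift containing $x$. Define $\phi(x)$ to be the value of $\phi$ on the nonempty set $\tilde B_i\cap\tilde F_a$. Two choices of $i$ give lifts lying in one lift of a member of $\mathcal T$, so they give the same value. The resulting function is locally constant and extends $\phi$.
\end{proof}

For compact manifolds the next theorem is due to Delzant \cite{De2}, who used \cite{Si}. For quasiprojective manifolds see \cite{R, L}.

\begin{thm}\label{thm:pencil}
Let $X$ be a normal {\qk} space, and let $\chi\in E(\pi)$. Then $\chi(\pi_f)=0$ for some pencil $f$.
\end{thm}

\begin{proof}
By theorem \ref{thm:bns}(c), we may replace $X$ by a Zariski open set $F$ as above. Some $\tilde F_a$ is then disconnected. Call a tube {\em bad} if the sheets of a lift do not all lie in one component of $\tilde F_{h_0}$. This does not depend on the lift.

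Suppose that there are no bad tubes, and let $\tilde T$ be a lift of a tube. Its stabilizer in the Galois group preserves $h$ and commutes with the monodromy $\tau$ on the set of sheets. The orbits of the stabilizer correspond to the components of a nonzero fibre of $g$ in $T-\Delta$. These are finite in number, since $\tau$ is transitive on them, and a small loop around $T^0$ maps to a loop of positive degree in the punctured disc. For one sheet $\sigma$ in each orbit, choose a path in $\tilde F_{h_0}$ from $\sigma$ to $\tau\sigma$. These paths lie in $\tilde F_{h_0+\delta'}$ for some $0<\delta'<\delta$. After reducing the radius of $T$ to $\delta'$, lemma \ref{lemma:tube}(a) shows that, for every $a$, the set $\tilde T\cap\tilde F_a$ lies in a single component of $\tilde F_a$. Cover $\bar F$ by such tubes and by plain sets, and apply lemma \ref{lemma:push}(b) to characteristic functions of components. We find that $\pi_0(\tilde F_a)\to\pi_0(\tilde F_{a-\epsilon})$ is injective for every $a$. Since $\tilde F$ is connected, every $\tilde F_a$ is connected, a contradiction.

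So the union $\mathcal B$ of the cores of the bad tubes is nonempty. It lies in $Z$ by lemma \ref{lemma:tube}(c). By lemma \ref{lemma:tube}(b), two tubes whose cores meet are either both bad or both not bad. Hence, for each tube $T$, the set $\mathcal B\cap T$ is either empty or $T^0$. It follows that $\mathcal B$ is compact, and that the primitives patch together to a holomorphic function $g$ on a neighbourhood of $\mathcal B$ with $g^{-1}(0)=\mathcal B$. The nearby level sets of $g$ give infinitely many compact hypersurfaces invariant under the foliation $\omega=0$. By Jouanolou's theorem, in the form proved by Ghys \cite{G} for compact complex manifolds, such a foliation has a nonconstant meromorphic first integral. Its Stein factorization is a pencil on whose general fibre $\omega$ vanishes.
\end{proof}

The treatment of nonintegral characters in the next proof follows an idea of Delzant \cite{De1}.

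\begin{prop}\label{prop:aff}
If $\sigma:\pi\to\Aff(\C)$ has Zariski dense image, then $\sigma(\pi_f)=1$ for some pencil $f$.
\end{prop}

\begin{proof}
We may again assume that $X=F$. Let $G=\sigma(\pi)$, and let $\lambda$ be the linear part of $\sigma$, a character of infinite order. It is enough to find a pencil with $\lambda(\pi_f)=1$. For then $\sigma(\pi_f)$ is a finitely generated group of translations, on which a subgroup of finite index in $G$ acts unipotently by lemma \ref{lemma:monodromy}. As the action is multiplication by $\lambda$, this group is trivial.

Suppose first that $\lambda$ is not unitary. By Arapura \cite[V.1.6]{A}, as quoted in \cite[section 4]{AN}, the characters $\mu$ with $H^1(\pi,\C_\mu)\ne0$ form a finite union of translates of subtori by unitary characters. This set contains $\lambda$, which must therefore lie on a translate of positive dimension. So there is an epimorphism $\nu:\pi\to\Z$ such that the set contains $\lambda_t=\lambda t^\nu$ for all $t\in\C^*$. For a finitely generated normal subgroup $L$ of $\pi$ contained in $\ker\nu$, consider the exact sequence
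$$0\to H^1(\pi/L,(\C_{\lambda_t})^L)\to H^1(\pi,\C_{\lambda_t})\to H^1(L,\C_{\lambda_t})^\pi .$$
The finite dimensional space $H^1(L,\C_{\lambda_t})$ is independent of $t$, and an element with $\nu=1$ acts on it as $t$ times a fixed operator. So for all but finitely many $t$ the last term vanishes, and the first does not. This is impossible when $\pi/L=\Z$. Hence $\ker\nu$ is not finitely generated, and one of $\pm\nu$ is exceptional. Theorem \ref{thm:pencil} gives a pencil with $\nu(\pi_f)=0$. Taking $L=\pi_f$ in the sequence, we conclude that $\lambda(\pi_f)=1$.

We can compose $\sigma$ with any automorphism of the field $\C$. There remains the case in which all conjugates of $\lambda$ are unitary. The ring $R=\Z[\lambda(\pi)]$ then lies in a number field, and by Kronecker's theorem it is not integral over $\Z$. The group $DG\subset\C$ is a nonzero finitely generated $R$-module, so it is not a finitely generated group. Choose $\chi\in E(G)$, and a pencil for which $\chi$ vanishes on $N=\sigma(\pi_f)$. Then $G/N$ has an exceptional character. If some element of $N$ had linear part $l\neq1$, then $N$ would contain $(l-1)DG$. This has finite index in $DG$, because $R/(l-1)R$ is finite. So $D(G/N)$ would be finite, contradicting theorem \ref{thm:bns}(b).
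\end{proof}

\section{Extension of exceptional characters}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:extend}
Let $f$ be a meromorphic map from a normal {\qk} space $X$ to a projective variety, let $\rho:\pi\to G$ be an epimorphism onto an amenable group, and put $N=\rho(\pi_f)$. Suppose that a subgroup of finite index in $N$ has an exceptional character. Then some subgroup $G'\subseteq G$ of finite index has an exceptional character which does not vanish on $N\cap G'$.
\end{thm}

If $f$ is constant, then $N=G$ and there is nothing to prove. We assume that it is not.

\begin{lemma}\label{lemma:reduce}
It suffices to treat the case where $f$ is a good form $U\to S$ over a curve, and there is a character $\chi:G\to\R$ whose restriction to $N$ is exceptional.
\end{lemma}

\begin{proof}
The conclusion concerns only the groups $G$ and $N$, and it may be proved for subgroups of finite index in each. Take a good form. By the Lefschetz theorem, $S$ contains a smooth affine curve whose fundamental group maps onto $\pi_1(S)$. Restricting the family to this curve changes neither $G$ nor $N$. Now $\pi_1(U)=\pi_1(F)\rtimes\pi_1(S)$, as $S$ is aspherical with free fundamental group. Choose a characteristic subgroup of finite index in $N$ which has an exceptional character, and let $P$ be its preimage in $\pi_1(F)$. Passing to the cover with group $P\rtimes\pi_1(S)$, we may assume that $E(N)\ne\emptyset$.

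After a finite \'etale base change, $G$ acts trivially on the spaces $W$ and $V/W$ of lemma \ref{lemma:monodromy}. If $\chi\in E(N)$ is not invariant, choose $g$ with $w=g\chi-\chi\ne0$. Then $w$ is invariant, and it is the limit of $n^{-1}g^n\chi$, so it is exceptional. Thus there is an invariant $\chi\in E(N)$. It extends to the semidirect product $\pi_1(U)$.

Finally, replace $G$ by the image of $(\rho,\chi):\pi_1(U)\to G\times\R$. This is an extension of $G$ by a finitely generated central subgroup, and the image of $\pi_1(F)$ is still $N$. By theorem \ref{thm:bns}(c) and (d), the conclusion for the new group implies the conclusion for the old one.
\end{proof}

Assume that we are in this case, and represent $\chi$ by $\re\omega$, where $\omega$ is a logarithmic form on $\bar U$ with purely imaginary residues. The previous section applies to the restriction of $\omega$ to each fibre $\bar F_s$, $s\in S$. Let $Z_s$ be the zero set of this restriction.

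\begin{lemma}\label{lemma:normal}
After removing finitely many points from $S$, the following holds. Every nonempty locally closed hypersurface of a fibre $\bar F_s$ which is contained in $Z_s$ has a point near which there are coordinates $(t,z,w)$ on $\bar U$ such that $t$ comes from $S$, the hypersurface is given in $\bar F_s$ by $z=0$, the divisor $\Delta$ is either empty or $\{z=0\}$, and
$$\omega=d(k(t)+z^m)$$
for a holomorphic function $k$ and an integer $m\ge1$.
\end{lemma}

\begin{proof}
Regard $\omega$ as a section of the vector bundle of relative logarithmic forms on $\bar U$. Let $Z'$ be the divisorial part of its zero scheme, and let $\omega'$ be the section obtained by dividing by the equation of $Z'$. Put $H=\Delta\cup Z'_{red}$. Let $H'$ be the union of the zero set of $\omega'$, the singular locus of $H$, and the critical locus of $f$ on the components of $H$ which dominate $\bar S$. This is an analytic set of codimension at least two. Remove from $S$ the images of those components of $H$ and $H'$ which lie in fibres. Then $H'$ has codimension at least two in every remaining fibre.

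Take a point of the given hypersurface outside $H'$. Near it $H$ is smooth and transverse to the fibres, and we choose coordinates with $H=Z'_{red}=\{z=0\}$. The form $\omega$ has no pole here. A primitive is independent of $w$ on $\{z=0\}$, so it can be written as $k(t)+z^mv$, with $v$ not divisible by $z$. The restriction of $\omega'$ to $\{z=0\}$ is $mv\,dz$ if $\Delta$ is empty, and $mv\,dz/z+d_wv$ otherwise. Since $\omega'$ has no zeros here, $v$ does not vanish identically on $\{t=s,\ z=0\}$. Move to a point of this set where $v\ne0$, and replace $z$ by $zv^{1/m}$.
\end{proof}

Remove these points, and add their fibres to $\Delta$. Let $M\to\Sigma$ be the induced map between the real oriented blowups of $\bar U$ along $\Delta$ and of $\bar S$ along $\bar S-S$. Over $\bar S-S$ the map $f$ is locally a monomial in equations of $\Delta$, so $f$ is proper, smooth and exact in the sense of logarithmic geometry. By the main theorem of Nakayama and Ogus \cite{NO}, such a map induces a topological fibre bundle $M\to\Sigma$, whose fibres are manifolds with boundary. Both spaces are compact.

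Let $\tilde M\supset\tilde U$ be the coverings with group $G$, and $\hat\Sigma\supset\hat S$ the coverings with group $G/N$. We still write $f:\tilde M\to\hat\Sigma$ for the projection. Let $h:\tilde M\to\R$ be a primitive of $\re\omega$. Every fibre $\tilde M_s$ is a model for $(N,\chi)$. Local trivializations of $M\to\Sigma$ give $N$-equivariant homeomorphisms between these fibres. By lemma \ref{lemma:cuts}, they identify the sets of cuts of all the fibres, independently of any choices, and this common set is nonempty. So a cut $e$ has a depth $c_e(s)\in\R$ in each fibre. The group $G$ acts on the cuts, and
\begin{equation}\label{eq:action}
c_{g^*e}(s)=c_e(gs)-\chi(g).
\end{equation}
In a trivialization near $s$ we have
\begin{equation}\label{eq:equi}
|c_e(t)-c_e(s)|\le\sup_{x\in\tilde M_s}|h(t,x)-h(s,x)|.
\end{equation}
The right side tends to zero as $t\to s$, because $\tilde M_s/N$ is compact. Thus the functions $c_e$ are equicontinuous on $\hat\Sigma$.

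For $s\in\hat S$, lemma \ref{lemma:push}(a) shows that a representative of $e$ above a given height is unique. The representatives therefore define a function
$$\phi_e:\{x\in\tilde U\mid h(x)>c_e(f(x))\}\to\{0,1\}.$$
It is locally constant. Indeed, when the right side of (\ref{eq:equi}) is less than $\epsilon$, uniqueness gives $\phi_e(t,x)=\phi_e(s,x)$ wherever $h(t,x)>c_e(s)+\epsilon$.

\begin{lemma}\label{lemma:key}
Let $s\in\hat S$.

(a) There are finitely many harmonic functions $u_j$ on a disc $B$ around $s$, with $u_j(s)=0$, such that every cut $e$ satisfies $c_e\ge c_e(s)+u_j$ on $B$ for at least one $j$.

(b) There are finitely many triples $(x,y,b)$, where $x,y\in\tilde U$ lie over $s$ and have height greater than $b$, such that every cut has an $N$-translate $e$ with $c_e(s)<b$ and $\phi_e(x)\ne\phi_e(y)$ for one of these triples.
\end{lemma}

\begin{proof}
Identify a neighbourhood of $s$ with its image in $S$. Cover $Z_s$ by the cores of finitely many tubes $T_j\subseteq\bar F_s$. If the lifts of $T_j$ have more than one sheet, then $T_j^0\subseteq Z_s$. For each such $j$, lemma \ref{lemma:normal} gives a coordinate polydisc $B\times P_j\subset\bar U$, centred at a point of $T_j^0$, with $\{s\}\times P_j\subseteq T_j$ and
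$$\omega=d(k_j(t)+z^{m_j}),\qquad k_j(s)=0.$$
Put $u_j=\re k_j$. Each $P_j$ is a tube with primitive $z^{m_j}$. Fix $\eta>0$ smaller than all their radii. Shrink $B$ so that on it $|u_j|<\eta/4$ for all $j$, and $|c_e-c_e(s)|<\eta/4$ for all $e$.

Let $e$ be a cut, put $a=c_e(s)$, and let $0<\epsilon<\eta/2$. Cover $\bar F_s$ by plain sets and by the tubes $T_j$ with their radii reduced to at most $\epsilon$. In the fibre over $s$, the function $\phi_e$ does not extend below height $a$. By lemma \ref{lemma:push}(b), it takes both values on some lift of a member of this cover. This member comes from a tube $T_j$ with more than one sheet. Let $\tilde T_j$ be the lift of $T_j$ containing the given lift. By lemma \ref{lemma:tube}(a), its constant $h_0$ satisfies
$$h_0\le a<h_0+\epsilon ,$$
and $\phi_e$ takes exactly one value on each of its sheets.

Choose a lift $\tilde P_j\subseteq\tilde T_j$, and mark its points with $w=0$ and $z^{m_j}=\eta$. There is one in each sheet of $\tilde P_j$. They have height $h_0+\eta>a$, and they lie along a single lift of the circle $w=0$, $|z|^{m_j}=\eta$. By lemma \ref{lemma:tube}(b), $\phi_e$ takes both values on the marked points, so it differs at two consecutive ones $x,y$. These are the ends of a lift of one of finitely many arcs, which do not depend on $e$ or $\epsilon$. This proves (b), with $b=h_0+\eta/2$.

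Now move $x$ and $y$ over $B$, keeping $z$ and $w$ fixed. The resulting points $x(t),y(t)$ have height
$$h_0+u_j(t)+\eta>a+\eta/4>c_e(t).$$
So $\phi_e$ remains defined at both, and $\phi_e(x(t))\neq\phi_e(y(t))$. These points can be joined within their fibre by going radially towards $z=0$, along a small circular arc, and radially out again. The least height on such a path can be made arbitrarily close to $h_0+u_j(t)$. Consequently
$$c_e(t)\ge h_0+u_j(t)>c_e(s)-\epsilon+u_j(t)\qquad(t\in B).$$
As $\epsilon\to0$, some index $j$ recurs, and this proves (a).
\end{proof}

We can now prove theorem \ref{thm:extend}.

\begin{proof}
Each $c_e$ is continuous, and by lemma \ref{lemma:key}(a) it is touched from below at every point of $\hat S$ by a harmonic function. It is therefore subharmonic on $\hat S$. Fix $s_0\in\hat S$, and let $\KK$ be the closure of the set of functions $c_e-c_e(s_0)$, for locally uniform convergence on $\hat\Sigma$. This is a nonempty compact set, by equicontinuity, and its elements are subharmonic on $\hat S$. By (\ref{eq:action}), $G$ acts on it by the rule
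$$(c\cdot g)(s)=c(gs)-c(gs_0).$$

Since $G$ is amenable, $\KK$ carries an invariant probability measure $\mu$. The average $\bar c=\int c\,d\mu$ is continuous on $\hat\Sigma$ and subharmonic on $\hat S$, and $\bar c(gs)=\bar c(s)+\bar c(gs_0)$. Its periods define a class in $H^1(S,\R)$. Represent this class by the real part of a logarithmic form with purely imaginary residues. A primitive $v$ is harmonic on $\hat S$ and continuous on $\hat\Sigma$. Then $\bar c-v$ descends to the compact space $\Sigma$, and gives a bounded subharmonic function on the punctured compact curve $S$. Such a function is constant. Thus $\bar c$ is harmonic. Its Laplacian is the average of nonnegative measures, so almost every element of $\KK$ is harmonic on $\hat S$.

On the other hand, $\KK$ has only finitely many harmonic elements. For by lemma \ref{lemma:key}(a) at $s_0$, every $c\in\KK$ satisfies $c\ge u_j$ on $B$ for some $j$, with equality at $s_0$. If $c$ is harmonic, then $c=u_j$ on $B$, and this determines $c$.

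Choose a harmonic element $u\in\KK$. Its stabilizer $G'$ has finite index in $G$ and contains $N$. Put
$$h'=h-u\circ f,\qquad \chi'(g)=\chi(g)-u(gs_0).$$
Then $\chi'$ is a character of $G'$ which agrees with $\chi$ on $N$, and $(\tilde M,h')$ is a model for it. It remains to show that $\chi'$ is exceptional.

Take cuts $e_n$ with $c_{e_n}-c_{e_n}(s_0)\to u$. Translation by $N$ does not change these functions. So after passing to a subsequence, we may assume that a single triple $(x,y,b)$ over $s_0$ serves for all the $e_n$ in lemma \ref{lemma:key}(b). By lemma \ref{lemma:push}(a), we can move $x$ and $y$ to arbitrarily large heights within their fibre, staying above $b$. This preserves the inequalities $\phi_{e_n}(x)\neq\phi_{e_n}(y)$. If $\chi'$ were not exceptional, we could then join $x$ to $y$ by a path in $\tilde U$ on which $h'>b+1$. For large $n$ we would have
$$h>u\circ f+b+1>c_{e_n}\circ f$$
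along this compact path. So $\phi_{e_n}$ would be constant on it, which is a contradiction.
\end{proof}

\section{Fundamental groups of varieties and K\"ahler manifolds}

Let $\rho:\pi\to G$ be an epimorphism. For a subgroup $G'\subseteq G$ of finite index, let $X'$ be the corresponding \'etale cover of $X$. Call a pencil $f$ on $X'$ {\em essential} if $G'/\rho(\pi_f)$ is not virtually nilpotent. By lemma \ref{lemma:orb}, an essential pencil is a holomorphic map onto a hyperbolic orbifold curve. If $G'$ is replaced by a subgroup of finite index, then so is $G'/\rho(\pi_f)$. Hence the pencil induced on the new cover, by Stein factorization, is again essential. An empty product of curves is understood to be a point.

\begin{thm}\label{thm:amenable}
Let $X$ be a normal {\qk} space, and let $\rho:\pi_1(X)\to G$ be an epimorphism onto an amenable group. There are a subgroup $G'$ of finite index and a dominant map
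$$f=(f_1,\ldots,f_r):X'\to C_1\times\cdots\times C_r,\qquad 0\le r\le\dim X,$$
whose components are essential pencils, such that every elementary amenable quotient of $\rho(\pi_f)$ is virtually nilpotent.
\end{thm}

\begin{proof}
Among all $G'$ and all dominant maps whose components are essential pencils, choose one with $r$ maximal. Put $N=\rho(\pi_f)$, and suppose that the conclusion fails. We claim that there are a subgroup $G''\subseteq G'$ of finite index and an essential pencil $f'$ on the corresponding cover $X''$ such that
\begin{equation}\label{eq:new}
N\cap G''\not\subseteq\rho(\pi_{f'}).
\end{equation}

Apply lemma \ref{lemma:detect} to $N$. In case (a), theorem \ref{thm:extend} gives $G''$ and $\chi\in E(G'')$ which is nonzero on $N\cap G''$. By theorem \ref{thm:pencil}, $\chi$ vanishes on $\rho(\pi_{f'})$ for some pencil $f'$. This subgroup is finitely generated, so $G''/\rho(\pi_{f'})$ has an exceptional character. Its derived subgroup is then not finitely generated, and $f'$ is essential. In case (b), lemma \ref{lemma:poly} gives a Zariski dense representation $G''\to\Aff(\C)$ which is nontrivial on $N\cap G''$. By proposition \ref{prop:aff}, it is trivial on some $\rho(\pi_{f'})$, and again $f'$ is essential. This proves the claim.

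By (\ref{eq:new}), $f'$ is not constant on the components of the general fibre of the map induced by $f$ on $X''$. Adjoining $f'$ therefore gives a dominant map to a product of $r+1$ curves, contrary to the choice of $r$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a normal complex algebraic variety, or any normal {\qk} space, and let $\rho:\pi_1(X)\to G$ be an epimorphism onto an elementary amenable group. Then there are a subgroup $G'$ of finite index, with \'etale cover $X'$, and a dominant holomorphic map
$$f=(f_1,\ldots,f_r):X'\to C_1\times\cdots\times C_r,\qquad 0\le r\le\dim X,$$
with the following properties.

(a) Each $f_i$ is an essential pencil onto a hyperbolic orbifold curve.

(b) The group $\rho(\pi_f)$ is finitely generated and nilpotent, and lies in a finite term of the upper central series of $G'$.

(c) There is a dense Zariski open set $U\subseteq X'$ such that an irreducible subvariety meeting $U$ is contracted by $f$ if and only if the fundamental group of its normalization has virtually nilpotent image in $G$.
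\end{thm}

\begin{proof}
Take $f$ as in the previous theorem. The group $N=\rho(\pi_f)$ is elementary amenable, hence virtually nilpotent. By lemma \ref{lemma:nilp}, we may shrink $G'$ so that $N$ is nilpotent. By lemma \ref{lemma:monodromy}, we may shrink it again, without changing $N$, so that it acts trivially on $W$, on $V/W$, and on the torsion subgroup of $N/DN$. Then $N/DN$ has a finite filtration on whose factors $G'$ acts trivially. The same is true of its tensor powers, and of their quotients $C^kN/C^{k+1}N$. This proves (a) and (b).

For (c), take a good form $U\to S$ of $f$. If $Y$ meets $U$ and is contracted, then $Y\cap U$ lies in one fibre of $U\to S$, so the image in question lies in $N$. If $Y$ is not contracted, then some $f_i$ is nonconstant on it. By lemma \ref{lemma:orb}, the image then maps onto a subgroup of finite index in $G'/\rho(\pi_{f_i})$, and is not virtually nilpotent.
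\end{proof}

\begin{cor}
If the fundamental group of a normal {\qk} space is elementary amenable, then it is virtually nilpotent.
\end{cor}

\begin{proof}
Take $G=\pi$. A lattice in $PSL_2(\R)$ is not amenable, so $r=0$.
\end{proof}

In particular, a solvable subgroup of $GL_n(\Q)$ which is not virtually nilpotent cannot be the fundamental group of a {\qk} manifold, a case left open in \cite{AN}. The two main theorems of that paper are contained in the case $A=D^{n-1}\pi$ of the next corollary.

\begin{cor}\label{cor:betti}
Let $\pi$ be the fundamental group of a normal {\qk} space. Let $A$ be a normal subgroup such that $\pi/A$ is elementary amenable and $H_1(A,\Q)$ is finite dimensional. Then the torsion subgroup of $A/DA$ has finite exponent, and the quotient of $\pi/DA$ by it is virtually nilpotent.
\end{cor}

\begin{proof}
We start with an observation. Let $\Lambda$ be a lattice in $PSL_2(\R)$, and let $B$ be a normal subgroup such that $\Lambda/B$ is infinite and amenable, and $H_1(B,\Q)$ is finite dimensional. Then $\Lambda/B$ is virtually abelian, and acts on $H_1(B,\Q)$ by $\pm1$. Indeed, it acts faithfully and properly discontinuously on the Riemann surface $R=\HH/B$, where $\HH$ is the upper half plane, and $H_1(R,\Q)=H_1(B,\Q)$. A Riemann surface with finitely generated nonabelian fundamental group has only finitely many automorphisms. So $R$ is the disc, the plane, or a surface with fundamental group $\Z$, and in these cases the assertion is classical.

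Apply theorem \ref{thm:main} to $G=\pi/A$. If $r>0$, let $B$ be the image of $A$ in $\Lambda=\pi_1(X')/\pi_{f_1}$. The observation contradicts the fact that $f_1$ is essential. So $G$ is virtually nilpotent. It is then finitely presented and $\Z[G]$ is noetherian. Hence $A/DA$ and its torsion subgroup are finitely generated $\Z[G]$-modules, and the latter has finite exponent.

Choose $\pi'\supseteq A$ of finite index such that $\pi'/A$ is nilpotent, and its image in $GL(H_1(A,\C))$ has connected Zariski closure. It remains to show that this image is unipotent. The space $H_1(A,\C)$ is a sum of generalized weight spaces. If there is a weight $\lambda\ne1$, then it has infinite order, and there is a nonzero equivariant homomorphism $A\to\C_\lambda$. The cohomology of a finitely generated nilpotent group with coefficients in a nontrivial character vanishes, so this homomorphism extends to a cocycle on $\pi'$. We obtain a Zariski dense representation $\pi'\to\Aff(\C)$. By proposition \ref{prop:aff} and lemma \ref{lemma:orb}, it factors through a lattice $\Lambda=\pi'/\pi_f$. If $B$ is the image of $A$, then $\Lambda/B$ is infinite, and $\C_\lambda$ is a quotient of $H_1(B,\C)$. This contradicts the observation.
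\end{proof}

\appendix\section{Appendix: Construction of an example}

We show that theorem \ref{thm:main} extends neither to special fibres nor to the kernel of the map to the product of the orbifold groups.

\begin{prop}
There are a smooth projective surface $X$, a smooth curve $Y\subset X$, and an epimorphism $\rho$ from $\pi=\pi_1(X)$ onto a solvable group, such that the following hold for every connected finite \'etale cover $X'$, with group $\pi'$.

(a) For any pencils $f_1,\ldots,f_r$ on $X'$, the group $\rho(\pi_{f_1}\cap\cdots\cap\pi_{f_r})$ is not virtually nilpotent.

(b) There is a curve $Y'\subset X'$ over $Y$ whose fundamental group does not have virtually nilpotent image under $\rho$, but which is contracted by every pencil $f$ for which $\rho(\pi')/\rho(\pi_f)$ is not virtually nilpotent.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve. Let $p:C\to E$ be a Galois covering branched only over the origin, with ramification index $4$; the Heisenberg group modulo $4$ provides one. The surface
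$$\{(c_1,c_2,c_3)\in C^3\mid p(c_1)+p(c_2)+p(c_3)=0\}$$
is singular exactly where all the $p(c_i)$ vanish, and there it has the local equation $z_1^4+z_2^4+z_3^4=0$. Blow up these points, and let $X$ be a connected component of the result. Let $Y$ be an exceptional curve, containing the base point. It is a copy of the Fermat quartic $\Phi$. Let $K$ be the kernel of $\pi\to\pi_1(E^3)$, which has infinite index, and let $P\subseteq K$ be the image of $\pi_1(Y)$.

On the covering $\hat X$ with fundamental group $K$, the maps $p(c_i)$ lift to holomorphic functions $u_i$ with sum zero, vanishing on the lift $\hat Y$ of $Y$ through the base point. Each $u_i$ is locally a fourth power. So
$$\zeta=(u_1^{1/4}:u_2^{1/4}:u_3^{1/4})$$
is a multivalued map from $\hat X$ to $\Phi$. It is holomorphic, because the common zeros of the $u_i$ have been blown up. Its branches differ by the diagonal action of $(\Z/4)^2$. Lifting $\zeta$ to universal covers gives a homomorphism $\psi:K\to\Theta$, where $\Theta$ is the $(4,4,4)$ triangle group, an extension of $(\Z/4)^2$ by $\Pi=\pi_1(\Phi)$. A branch of $\zeta$ maps $\hat Y$ isomorphically to $\Phi$, so $\psi(P)=\Pi$. For $g\notin K$, the vector $(u_1,u_2,u_3)$ is a nonzero constant on $g\hat Y$, so $\psi(gPg^{-1})$ is cyclic of order dividing $4$. If $P_0$ is the intersection of the kernels of all homomorphisms $P\to\Z/4$, then
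\begin{equation}\label{eq:kill}
\psi(gP_0g^{-1})=1\qquad(g\in\pi-K).
\end{equation}

Since $\Phi$ has genus $3$, there is an epimorphism $q$ from $\Pi$ onto the iterated wreath product $W=\Z\wr(\Z\wr\Z)$. Let $\ker\rho$ be the largest normal subgroup of $\pi$ contained in $\psi^{-1}(\ker q)$. It contains $D^5\pi$, so the image of $\rho$ is solvable. The map $q\psi$ on $\psi^{-1}(\Pi)$ factors through $\rho$.

If $W'\subseteq W$ has finite index, then no $C^rW'$ is virtually nilpotent. Indeed, suitable powers of the three standard generators generate a copy of $W$ inside $W'$, so we may take $W'=W$. Let $a$ be the standard generator of the base group, and let $\beta\ne1$ be an element of $C^r(\Z\wr\Z)$. Then $\beta$ and $(\beta-1)^ra$ generate a copy of $\Z\wr\Z$ in $C^rW$.

Put $P'=P_0\cap\pi'$, let $Y'$ be the curve over $Y$ through the base point, and choose $t\in\pi'-K$. We claim that $\psi(\pi_f\cap K)$ has finite index in $\Theta$ for every pencil $f$ on $X'$. By lemma \ref{lemma:orb}, the image of $P'$ in $\pi'/\pi_f$ is finite or of finite index. In the first case the claim is clear. In the second, the image of $tP't^{-1}$ also has finite index. So for each $x$ in a subgroup of finite index in $P'$, there is a $y\in tP't^{-1}$ with $xy^{-1}\in\pi_f\cap K$. By (\ref{eq:kill}), $\psi(xy^{-1})=\psi(x)$, and the claim follows.

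Choose $\Pi'\subseteq\Pi$ of finite index, contained in all the groups $\psi(\pi_{f_i}\cap K)$. An iterated commutator $[x_1,\ldots,x_r]$ with $x_i\in\pi_{f_i}\cap K$ lies in $J=K\cap\pi_{f_1}\cap\cdots\cap\pi_{f_r}$. Hence $\psi(J)\supseteq C^r\Pi'$, and $C^rq(\Pi')$ is a subquotient of $\rho(J)$. This proves (a).

The group $\rho(P')$ maps onto a subgroup of finite index in $W$, so it is not virtually nilpotent. For every $g\in\pi$, at least one of $g$ and $gt$ lies outside $K$. By (\ref{eq:kill}), $\psi$ kills every conjugate of $[P',tP't^{-1}]$. Thus $\rho(P')$ commutes with $\rho(tP't^{-1})$. If a pencil $f$ does not contract $Y'$, both groups have images of finite index in $\rho(\pi')/\rho(\pi_f)$, which is therefore virtually abelian. This proves (b).
\end{proof}

\begin{thebibliography}{KLM}

\bibitem[A]{A} D. Arapura, {\em Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997), 563--597.

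\bibitem[AN]{AN} D. Arapura, M. Nori, {\em Solvable fundamental groups of algebraic varieties and K\"ahler manifolds}, Compositio Math. 116 (1999), 173--188.

\bibitem[BNS]{BNS} R. Bieri, W. Neumann, R. Strebel, {\em A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem[Br]{Br} A. Brudnyi, {\em Solvable quotients of K\"ahler groups}, Michigan Math. J. 51 (2003), 477--490.

\bibitem[C1]{C1} F. Campana, {\em Ensembles de Green--Lazarsfeld et quotients r\'esolubles des groupes de K\"ahler}, J. Algebraic Geom. 10 (2001), 599--622.

\bibitem[C2]{C2} F. Campana, {\em Quotients r\'esolubles ou nilpotents des groupes de K\"ahler orbifoldes}, arXiv:0903.0560.

\bibitem[CCE]{CCE} F. Campana, B. Claudon, P. Eyssidieux, {\em Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compositio Math. 151 (2015), 351--376.

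\bibitem[CEP]{CEP} T. Church, M. Ershov, A. Putman, {\em On finite generation of the Johnson filtrations}, arXiv:1711.04779.

\bibitem[D1]{D1} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IHES 40 (1971), 5--57.

\bibitem[D2]{D2} P. Deligne, {\em Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser (1987), 1--19.

\bibitem[De1]{De1} T. Delzant, {\em Trees, valuations and the Green--Lazarsfeld set}, Geom. Funct. Anal. 18 (2008), 1236--1250.

\bibitem[De2]{De2} T. Delzant, {\em L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010), 119--125.

\bibitem[G]{G} \'E. Ghys, {\em \`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes}, Rend. Circ. Mat. Palermo 49 (2000), 175--180.

\bibitem[KLM]{KLM} P. Kropholler, P. Linnell, J. Moody, {\em Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. 104 (1988), 675--684.

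\bibitem[Le]{Le} L\^e D\~ung Tr\'ang, {\em Some remarks on relative monodromy}, in Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff (1977), 397--403.

\bibitem[L]{L} Yuan Liu, {\em A Lefschetz alternative for real characters on smooth quasi-projective varieties}, arXiv:2611.11195.

\bibitem[NO]{NO} C. Nakayama, A. Ogus, {\em Relative rounding in toric and logarithmic geometry}, Geom. Topol. 14 (2010), 2189--2241.

\bibitem[R]{R} V. Rogov, {\em The Bieri--Neumann--Strebel sets of quasi-projective groups}, arXiv:2408.06250.

\bibitem[Si]{Si} C. Simpson, {\em Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. 87 (1993), 99--113.

\bibitem[St]{St} R. Strebel, {\em Notes on the Sigma invariants}, arXiv:1204.0214.

\end{thebibliography}

\end{document}
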